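\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pa}{\mathbin{\|}}
\newcommand{\lm}{\mathbin{\lfloor\!\lfloor}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\CCS}{\mathrm{CCS}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\rest}{\mathit{rest}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\key}[1]{\mathsf{#1}}

\begin{document}

\title{Which Auxiliary Operators Give a Finite Axiomatisation of Parallel Composition?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bisimilarity has no finite equational axiomatisation over CCS, but it has one once the left merge and the communication merge are added. We ask which auxiliary operators have this effect. For ground-complete axiomatisations we prove that the question is \emph{undecidable}, already for one binary operator in de Simone format over a fixed finite set of actions. We then determine what is necessary within the class of \emph{merge operators}, of any number and arity. With $n$ action names there are exactly $3^n$ minimal extensions of CCS with a finite complete axiomatisation. Every such extension defines a minimal one, and no minimal one defines the left merge or the communication merge. Finally, we classify the $3^{3n+1}$ binary operators isolated by Aceto, Castiglioni, Fokkink, Ing\'olfsd\'ottir and Luttik. Exactly $2\cdot 7^n$ of them yield a finite ground-complete axiomatisation, which corrects those authors' theorem that none does. All our non-finite axiomatisability results follow from one lemma, which makes no assumption on the operators.
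\end{abstract}

\section{Introduction}

This paper addresses two questions about strong bisimilarity over CCS. Here and below, CCS stands for the fragment of Milner's calculus~\cite{Mi89} without recursion, restriction and relabelling.
\begin{enumerate}
\item[(Q1)] \emph{Can one tell from the rules of an auxiliary operator whether adding it to CCS yields a finite axiomatisation?}
\item[(Q2)] \emph{Which auxiliary operators are indispensable for a finite axiomatisation? In particular, are the left merge and the communication merge?}
\end{enumerate}
The second part of (Q2) is Problem~8 in~\cite{Ac03}. We answer (Q1) in the negative. We answer (Q2) for a class of operators that contains the left merge, the communication merge, Hennessy's merge and all the operators isolated in~\cite{ACFIL}.

\subsubsection*{The history of the problem}

Hennessy and Milner~\cite{HM85} axiomatised parallel composition by the infinitely many instances of the expansion law. Bergstra and Klop~\cite{BK84} replaced these by finitely many equations, at the price of two new operators: the left merge $\lm$ and the communication merge $\mid$. Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{AFIL09} later gave a finite axiomatisation of the resulting language that is complete for open terms as well. Aceto, Bloom and Vaandrager~\cite{ABV94} showed how to generate suitable auxiliary operators from operational rules.

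On the negative side, Moller~\cite{Mo89,Mo90,Mo90a} proved that some auxiliary operator is needed, and it was shown in~\cite{AFIL05} that Hennessy's merge~\cite{He88} is not enough. Aceto, Castiglioni, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{ACFIL} then turned from individual operators to a class. They considered binary operators $f$ that have de Simone rules with simple targets and satisfy
\begin{equation}\label{eq:pf}
x\pa y\approx f(x,y)+f(y,x).
\end{equation}
They determined the possible rules of such an $f$, and stated that no such $f$ yields a finite ground-complete axiomatisation. They presented this as a step towards showing that the operators of Bergstra and Klop are canonical. The survey~\cite{AACIL21} describes this line of work.

\subsubsection*{The contribution of this paper}

Our first result is that no effective criterion separates the auxiliary operators that work from those that do not. Over a suitable fixed set of actions, the binary de Simone operators that yield a finite ground-complete axiomatisation do not even form a recursively enumerable set (Theorem~\ref{thm:undec}). This is a counterpart, for operational specifications, of McKenzie's negative solution of Tarski's finite basis problem for finite algebras~\cite{McK96}. The proofs are unrelated, and we know of no earlier result of this kind for process algebras.

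Our second result concerns \emph{merge operators}, whose rules let one or two arguments take a step and then run all the arguments in parallel. We allow any number of them, of any arity, and we assume no equation such as~\eqref{eq:pf}. We find all the minimal extensions of CCS by merge operators that have a finite complete axiomatisation (Theorem~\ref{thm:min}). It follows that every such extension, minimal or not, \emph{defines} an operator satisfying~\eqref{eq:pf} that distributes over choice in its first argument. The language of Bergstra and Klop is not minimal, and neither of its two operators is necessary, even up to definability.

Our third result is an exact classification of the operators of~\cite{ACFIL} (Theorem~\ref{thm:class}). Over the actions $a,\bar a,\tau$ there are $81$ of them. We confirm the negative conclusion of~\cite{ACFIL} for $67$, and show that the other $14$ do yield a finite ground-complete axiomatisation. Thus Theorem~2 of~\cite{ACFIL}, in the numbering of the arXiv version, is false as stated; Remark~\ref{rem:error} explains why.

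Like Moller, we prove negative results by finding a property that equational proofs preserve, and our witness equations are variants of his. The new tool is a marking lemma (Lemma~\ref{lem:mark}). It removes the case analysis on the shape of an axiom that takes up most of the earlier proofs. It also applies when the auxiliary operators simulate a universal machine. Our semantics of open terms adapts the auxiliary transitions of~\cite{ACFIL,ACIL22}. The distinguishing substitution in Lemma~\ref{lem:moves} and the normal forms in Section~\ref{sec:min} are modelled on those of~\cite{AFIL09}.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:back} fixes the setting. Section~\ref{sec:main} states the three theorems and proves the marking lemma. Section~\ref{sec:prelim} collects preliminary results. The theorems are proved in Sections~\ref{sec:undec}, \ref{sec:min} and~\ref{sec:class}, and Section~\ref{sec:concl} lists what remains open.

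\section{Background}\label{sec:back}

\subsubsection*{The languages}

Fix $n\ge1$ names. Let $\Lambda$ be the set of \emph{visible} actions, namely the names and their complements, and let $\Act=\Lambda\cup\{\tau\}$. We let $\alpha,\beta$ range over $\Lambda$ and $\mu,\nu$ over $\Act$, with $\bar{\bar\alpha}=\alpha$. A set $S\subseteq\Lambda$ is \emph{covering} if it contains $\alpha$ or $\bar\alpha$ for every $\alpha$.

CCS terms are built from variables, $\nil$, prefixing $\mu.t$, choice $t+u$ and parallel composition $t\pa u$, with the usual operational rules~\cite{Mi89}. We extend CCS with operators given by rules in \emph{de Simone format}~\cite{dS85}, that is, of the form
\[
\frac{\{x_i\tr{\mu_i}y_i\mid i\in I\}}{f(x_1,\dots,x_k)\tr{\mu}t}\ .
\]
The \emph{target} $t$ may contain the variables $y_i$ ($i\in I$) and $x_i$ ($i\notin I$), each at most once. We call $\mu$ the \emph{label} of the rule. The extension of CCS by a single operator $f$ is denoted by $\CCS_f$.

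\begin{definition}
A \emph{merge operator} is a de Simone operator such that every rule has target $z_1\pa\cdots\pa z_k$, where $z_i=y_i$ for $i\in I$ and $z_i=x_i$ otherwise, and is of one of three kinds:
\begin{itemize}
\item a \emph{solo rule} has a single premise $x_i\tr{\mu}y_i$ and label $\mu$;
\item a \emph{hiding rule} has a single premise $x_i\tr{\alpha}y_i$ and label $\tau$;
\item a \emph{handshake} has premises $x_i\tr{\alpha}y_i$ and $x_j\tr{\bar\alpha}y_j$, with $i\ne j$, and label $\tau$.
\end{itemize}
A \emph{merge language} is an extension of CCS by a set of merge operators.
\end{definition}

Parallel composition is itself a merge operator. So are the left merge, which has all the solo rules for its first argument, and the communication merge, which has all the handshakes.

\subsubsection*{Bisimilarity}

Closed terms are called \emph{processes}. If $p\tr{\mu}p'$, then $\mu$ is an \emph{initial action} of $p$ and $p'$ is a \emph{$\mu$-derivative} of $p$. Bisimilarity $\sim$ is the largest symmetric relation such that $p\sim q$ and $p\tr{\mu}p'$ imply $q\tr{\mu}q'$ for some $q'\sim p'$. It is a congruence for de Simone operators. For open terms, $t\sim u$ means that $\sigma(t)\sim\sigma(u)$ for all closed substitutions $\sigma$. A term is \emph{null} if it is bisimilar to $\nil$. An operator $f$ is \emph{definable} in a language if $f(x_1,\dots,x_k)\sim t$ for some term $t$ of that language in the variables $x_1,\dots,x_k$.

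We write $\depth(p)$ for the length of a longest run of $p$. In every language used below, processes are finitely branching and of finite depth, and so are bisimilar to finite trees. We put $\mu^0=\nil$, $\mu^{i+1}=\mu.\mu^i$ and $\mu^{\le i}=\mu^1+\cdots+\mu^i$.

\subsubsection*{Equational logic}

An equation $t\approx u$ is \emph{sound} if $t\sim u$. A set $\E$ of sound equations is \emph{complete} if it proves all sound equations, and \emph{ground-complete} if it proves all sound equations between processes. A proof of $p\approx q$ is a sequence of \emph{steps} leading from $p$ to $q$. A step replaces $C[\sigma(t)]$ by $C[\sigma(u)]$, where $C$ is a context with one hole and $t\approx u$ or $u\approx t$ is in $\E$. By substituting $\nil$, we may assume that a proof contains no variables other than those of $p$ and $q$.

Let $\E_0$ consist of the equations stating that $+$ is associative, commutative and idempotent with unit $\nil$. A \emph{head normal form} is a process $\sum_i\mu_i.p_i$. The following fact is standard~\cite{ABV94}.

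\begin{lemma}\label{lem:hnf}
Suppose that all processes have finite depth, and let $\E\supseteq\E_0$ be sound. If $\E$ proves every application of an operator to head normal forms equal to a head normal form, then $\E$ is ground-complete.
\end{lemma}
\begin{proof}
By structural induction, every process is provably equal to a head normal form. Two bisimilar head normal forms have matching summands, which are provably equal by induction on the depth. \qed
\end{proof}

\section{The main theorems and their proof strategy}\label{sec:main}

\begin{theorem}\label{thm:undec}
There is a finite set of actions over which it is undecidable whether a given binary de Simone operator $f$ makes bisimilarity over $\CCS_f$ have a finite ground-complete axiomatisation. The set of operators that do so is not recursively enumerable.
\end{theorem}

For $S\subseteq\Lambda$, let $m_S$ be the binary merge operator with all the solo rules for its first argument, and with the handshakes in which the first argument performs an action in $S$. Thus $m_\emptyset$ is the left merge and $m_\Lambda$ is Hennessy's merge. Let $c_\alpha$ be the unary merge operator whose only rule hides $\bar\alpha$, so that $c_\alpha(x)\sim x\mid\alpha.\nil$. For covering $S$, let $\mathcal M_S$ be CCS extended with $m_S$ and the operators $c_\alpha$ for $\alpha\in S$.

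\begin{theorem}\label{thm:min}
\begin{enumerate}
\item For each covering $S$, the language $\mathcal M_S$ has a finite complete axiomatisation.
\item If a merge language has a finite complete axiomatisation, then it defines all the operators of $\mathcal M_S$ for some covering $S$.
\item The language $\mathcal M_S$ defines neither the communication merge nor any $m_{S'}$ with $S'\neq S$. In particular, it does not define the left merge.
\end{enumerate}
\end{theorem}

There are $3^n$ covering sets. So, in the order of definability, the merge languages with a finite complete axiomatisation have exactly $3^n$ minimal elements.

For the last theorem, let $L\cup R=\Act$ and let $S$ be covering. The binary merge operator $f_{L,R,S}$ has solo rules for the actions in $L$ in its first argument, solo rules for the actions in $R$ in its second argument, and the handshakes of $m_S$. These are the $3^{3n+1}$ operators isolated in~\cite[Section~4]{ACFIL}, and they all satisfy~\eqref{eq:pf}. After exchanging the two arguments if necessary, we may assume that $\tau\in L$.

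\begin{theorem}\label{thm:class}
Let $f=f_{L,R,S}$ with $\tau\in L$. Then $\CCS_f$ has a finite ground-complete axiomatisation if and only if $L\cap R=\emptyset$ and $S\cap R$ is covering.
\end{theorem}

When $L\cap R=\emptyset$, each name contributes three admissible choices with both of its actions in $R$, and four with exactly one of them in $R$. Counting both orders of the arguments gives $2\cdot7^n$ operators. The cases $f_{\Act,\Act,\Lambda}$ and $f_{\Act,\emptyset,\Lambda}$ are the negative results for CCS itself and for Hennessy's merge.

\subsubsection*{Marking the junctions of a term}

The negative results concern terms that contain a sum of $N$ different summands. We mark the places where two chosen summands first meet. A small axiom can move the meeting places of many pairs, but not of all pairs.

Fix $N$, a set of variables over which terms are formed (possibly empty), and a further variable $w$. An \emph{index map} assigns to each term $s$ a set $A(s)\subseteq\{1,\dots,N\}$ that depends only on the $\sim$-class of $s$. Let $\pi=\{k,l\}$ be a pair of distinct indices.

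\begin{definition}
A term $g=F(s_1,\dots,s_r)$, where $F$ is any operator, is a \emph{$\pi$-junction} if $\pi\subseteq A(g)$ and some $A(s_i)$ contains exactly one element of $\pi$. The term $p^\pi$ is obtained from $p$ by adding a summand $w$ to every subterm that is a $\pi$-junction. That is, $x^\pi=x$ for variables $x$, and $F(s_1,\dots,s_r)^\pi$ is $F(s_1^\pi,\dots,s_r^\pi)+w$ for a $\pi$-junction and $F(s_1^\pi,\dots,s_r^\pi)$ otherwise.
\end{definition}

We find junctions by the following observation.
\begin{itemize}
\item[(J)] Let each of $s_1,\dots,s_r$ be an immediate subterm of its predecessor in $s_0,\dots,s_r$. If $k\in A(s_i)$ for all $i$, $l\in A(s_0)$ and $l\notin A(s_r)$, then some $s_i$ with $i<r$ is a $\{k,l\}$-junction.
\end{itemize}

\begin{lemma}[Marking]\label{lem:mark}
Let $t\approx u$ be a sound equation with at most $K$ occurrences of operators and variables, and let $N>2^K$. If $p=C[\sigma(t)]$ and $q=C[\sigma(u)]$, then $p^\pi\sim q^\pi$ for some pair $\pi$.
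\end{lemma}
\begin{proof}
As $s$ ranges over the subterms of $t$ and $u$, there are at most $K$ sets $A(\sigma(s))$. Hence two distinct indices belong to exactly the same ones. Let $\pi$ consist of these two indices. If $s$ is a subterm of $t$ or $u$ other than a variable, then $\sigma(s)$ is not a $\pi$-junction. So, putting $\sigma'(x)=\sigma(x)^\pi$, we have
\[
\sigma(t)^\pi=\sigma'(t)\sim\sigma'(u)=\sigma(u)^\pi .
\]
Whether a term is a junction depends only on its $\sim$-class and on those of its immediate subterms. Since $\sigma(t)\sim\sigma(u)$, the same positions of $C$ are marked in $p$ and in $q$. Thus $p^\pi=C'[\sigma(t)^\pi]$ and $q^\pi=C'[\sigma(u)^\pi]$ for a single context $C'$, and the claim follows. \qed
\end{proof}

\begin{corollary}\label{cor:method}
For every finite sound $\E$, the following holds for all large $N$. Suppose we are given a term $W$, an index map, and two properties of terms, \emph{live} and \emph{anchored}. Suppose that liveness is invariant under $\sim$, and that for all $p\sim W$:
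\begin{enumerate}
\item[(I)] if $p^\pi$ is live for some $\pi$, then $p$ is anchored;
\item[(II)] if $p$ is anchored, then $p^\pi$ is live for all $\pi$.
\end{enumerate}
Then $\E$ does not prove an anchored term $p\sim W$ equal to a term that is not anchored.
\end{corollary}
\begin{proof}
Consider a step from an anchored $p\sim W$ to $q$, and take $\pi$ from Lemma~\ref{lem:mark}. By (II), $p^\pi$ is live. Hence so is $q^\pi$, and $q$ is anchored by (I). \qed
\end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Prime processes}

Modulo $\sim$, parallel composition is associative and commutative with unit $\nil$, and $\depth(p\pa q)=\depth(p)+\depth(q)$. We call $p$ and $q$ \emph{factors} of $p\pa q$. A process is \emph{prime} if it is not null and is not bisimilar to a parallel composition of two non-null processes. We use the unique decomposition theorem~\cite{MM93,Mo89,LvO05}: \emph{every finite tree is bisimilar to a parallel composition of primes, which are unique up to order and bisimilarity}. In particular, common factors can be cancelled.

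\begin{lemma}\label{lem:prime}
The following processes are prime: (a) any process with a visible transition to a null process; (b) $\mu^{\le i}$ for $i\ge1$; (c) any non-empty sum $\sum_k\alpha.r_k$ in which no $r_k$ has initial action $\alpha$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be non-null. A transition from $p\pa q$ to a null process must be a handshake. This gives (a). It also gives (b), because processes that perform only $\mu$ cannot handshake. In (c), both $p$ and $q$ would have initial action $\alpha$, so $p\pa q$ could perform $\alpha$ twice in a row. \qed
\end{proof}

\subsection{The semantics of open terms}\label{sec:moves}

In this subsection we work in a merge language. We derive judgements $t\tr{\mu,V}t'$, in which $V$ is a multiset of \emph{hypotheses} $x{:}\nu$. We have $x\tr{\nu,\{x:\nu\}}\nil$ for all $x$ and $\nu$, and $\mu.t\tr{\mu,\emptyset}t$. The other operators follow their operational rules, and the hypotheses of the premises are added up. We say that $t$ has the \emph{move} $(\mu,V,Z)$ if $t\tr{\mu,V}t'$ for some $t'\sim Z$, and we call $Z$ its \emph{residual}. The moves of a process are its transitions.

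Each judgement decreases the number of symbols other than $\nil$ and $\|$. So every term has a finite \emph{height}, the length of a longest sequence of judgements starting from it. A derivation uses at most one hiding rule or handshake, because these rules have visible premises and label $\tau$.

\begin{lemma}\label{lem:moves}
We have $t\sim u$ if and only if $t$ and $u$ have the same moves.
\end{lemma}
\begin{proof}
Let $\sigma$ be a closed substitution. By induction on $t$, the transitions of $\sigma(t)$ are, up to $\sim$, exactly those obtained as follows. Choose a judgement $t\tr{\mu,V}t'$ and, for each hypothesis $x{:}\nu$ in $V$, a $\nu$-derivative of $\sigma(x)$. The label is $\mu$, and the target is the parallel composition of $\sigma(t')$ and the chosen derivatives. This proves the `if' part.

Conversely, let $t\sim u$. Let $\mathcal T$ be the finite set of terms reachable from $t$ or $u$ by judgements, and let $B$ bound the number of judgements of each term in $\mathcal T$. For the variables $x$ of $t$ and $u$, put $\sigma(x)=\sum_\nu\nu.g_{x,\nu}$. Here the $g_{x,\nu}$ are primes $\tau^{\le i}$ with pairwise different exponents $i>B$.

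For $s\in\mathcal T$, the process $\sigma(s)$ has at most $B$ derivatives up to $\sim$. A process with a factor $\tau^{\le i}$ has $i$ derivatives of different depths. So no $g_{x,\nu}$ is a factor of $\sigma(s)$. Write $g_V$ for the parallel composition of the $g_{x,\nu}$ with $x{:}\nu$ in $V$.

Suppose that $s,s'\in\mathcal T$ and $\sigma(s)\sim\sigma(s')$. Every judgement $s\tr{\mu,V}s_1$ is then matched by some $s'\tr{\mu,V'}s_1'$ with $\sigma(s_1)\pa g_V\sim\sigma(s_1')\pa g_{V'}$, and vice versa. Unique decomposition gives $V=V'$ and $\sigma(s_1)\sim\sigma(s_1')$. By induction on the heights, together with the `if' part, we get $s_1\sim s_1'$. So $s$ and $s'$ have the same moves. This applies to $t$ and $u$. \qed
\end{proof}

Hence a term is null exactly when it has no moves, and height is invariant under $\sim$. A parallel composition of two non-null terms has height at least $2$.

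A \emph{route} is a context with one hole that is not under a prefix. Its \emph{siblings} are the other arguments of the merge operators, including $\|$, on the way from the root to the hole. Their parallel composition is $\rest(C)$. The route $C$ \emph{passes} $\mu$ if each of those operators has a solo rule for $\mu$ in the argument containing the hole. In that case a move $(\mu,V,Z)$ of $s$ gives the move $(\mu,V,Z\pa\rest(C))$ of $C[s]$. The route $C^0$ is obtained from $C$ by replacing each sum on the way by the summand containing the hole, and each sibling by $\nil$.

Let $\theta=(\mu,V+\{w{:}\nu\},Z)$, where $w$ occurs neither in $V$ nor in $Z$. The displayed occurrence of $g$ in $p=C[g]$ \emph{drives} $\theta$ if $C[w]$ has the move $\theta$. We have:
\begin{itemize}
\item[(D)] $p^\pi$ has a move $(\mu,V+\{w{:}\nu\},Z')$ with $Z'[\nil/w]\sim Z$ if and only if some occurrence of a $\pi$-junction in $p$ drives $\theta$.
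\end{itemize}
Indeed, a derivation of such a move starts from exactly one of the added summands $w$. The other added summands can affect only the residual, and $s^\pi[\nil/w]\sim s$ for all $s$.

\section{Undecidability: the case of de Simone operators}\label{sec:undec}

A \emph{queue machine} has a finite set of states, including $\rho_0$ and $\rho_{\rm halt}$, and a finite alphabet $\Gamma$. A function $\delta$ sends each pair $(\rho,\gamma)$ with $\rho\ne\rho_{\rm halt}$ and $\gamma\in\Gamma$ to a state and a non-empty word. If $\delta(\rho,\gamma)=(\rho',\eta)$, then the configuration $(\rho,\gamma\xi)$ is followed by $(\rho',\xi\eta)$. Such machines simulate Turing machines by rotating the tape through the queue (see the clockwise machines of~\cite{NW09}). So we can fix a machine $M$ for which the set of non-empty inputs $\omega$ such that $(\rho_0,\omega)$ never reaches $\rho_{\rm halt}$ is not recursively enumerable.

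From $\omega$ we compute an operator $f$, over a set of actions that depends only on $M$. Theorem~\ref{thm:undec} follows from the next statement.

\begin{proposition}\label{prop:red}
If $M$ does not halt on $\omega$, then $\CCS_f$ has a finite ground-complete axiomatisation. If $M$ halts on $\omega$, then no finite sound set of equations over $\CCS_f$ proves all the sound equations between CCS processes.
\end{proposition}

\subsection{The operator and its properties}

The names are $a$, $b$, $d$, $\key{sil}$, $\key{vis}$, $\key{left}$, $\#$, the symbols $\gamma\in\Gamma$, and symbols $\langle\rho,\gamma\rangle$, $[\rho,\eta]$ and $[\eta]$. Here $\rho$ is any state and $\eta$ is any of the finitely many words produced by $\delta$. For a word $\xi=\gamma_1\cdots\gamma_r$, put $\code{\xi}=\gamma_1.\cdots.\gamma_r.\#.\nil$. Define
\[
I=\key{sil}.\nil+\key{vis}.\nil,\qquad e(\rho,\gamma\xi)=I+\langle\rho,\gamma\rangle.\code{\xi},\qquad e_0=e(\rho_0,\omega).
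\]
Every rule for $f$ has the two premises $x_1\tr{\mu}y_1$ and $x_2\tr{\kappa}y_2$. We call $\kappa$ its \emph{key}. The rules are as follows.
\[
\begin{array}{c|l|l|l|l}
&\text{key }\kappa&\mu&\text{label}&\text{target}\\\hline
1&\key{sil}&\tau&\tau&y_1\\
2&\key{vis}&\text{any visible}&\mu&y_1\\
3&\key{left}&\text{any}&\mu&f(y_1\pa y_2,\,e_0)\\
4&\langle\rho,\gamma\rangle\text{ with }\delta(\rho,\gamma)=(\rho',\eta)&\text{any}&\mu&f(y_1,\,I+f(y_2,[\rho',\eta].\nil))\\
5&\langle\rho_{\rm halt},\gamma\rangle&\text{any}&\tau&\nil\\
6&[\rho,\eta]&\gamma\in\Gamma&\langle\rho,\gamma\rangle&f(y_1,[\eta].\nil)\\
7&[\rho,\gamma\xi]&\#&\langle\rho,\gamma\rangle&\code{\xi}\\
8&[\eta]&\gamma\in\Gamma&\gamma&f(y_1,[\eta].\nil)\\
9&[\gamma\xi]&\#&\gamma&\code{\xi}
\end{array}
\]
Row~3 offers a left merge, but starts $M$ in the background. Row~4 runs $M$, with rows 6--9 maintaining the queue. Row~5 spoils the left merge by an extra $\tau$ if $M$ ever halts.

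A \emph{timer} is a process whose initial actions are $\key{sil}$, $\key{vis}$ and possibly some of the $\langle\rho,\gamma\rangle$. Note that $e_0$ is a timer, and so is $I+f(p,[\rho,\eta].\nil)$ for every process $p$. A process is \emph{quiet} if none of its runs contains $\tau$.

\begin{lemma}\label{lem:timer}
Let $z$ be a process and let $e$ be a timer.
\begin{enumerate}
\item[(a)] Every transition of $z$ is a transition of $f(z,e)$. If $f(z,e)$ is quiet, then $f(z,e)\sim z$.
\item[(b)] All processes are finitely branching and of finite depth.
\item[(c)] If $M$ does not halt on $\omega$, then $f(z,e_0)\sim z$. If $M$ halts after $h$ steps and $\depth(z)>h$, then $f(z,e_0)$ is not quiet.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim follows from rows 1 and 2. Any other transition of $f(z,e)$ is either a $\tau$-transition to $\nil$, or of the form $f(z,e)\tr{\mu}f(z',e')$ with $z\tr{\mu}z'$ and $e'$ a timer. So the pairs $(f(z,e),z)$ with $f(z,e)$ quiet, together with the identity, form a bisimulation.

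(b) We use structural induction. Finite branching is immediate. For the depth, it suffices to show that each target in the table has no infinite run when $y_1$ and $y_2$ have finite depth. Every target is $y_1$, a finite tree, or of the form $f(z,e)$ or $f(z,[\eta].\nil)$ with $z$ of finite depth. For the last two forms, use induction on $\depth(z)$, with the transitions described in (a) and in rows 8 and 9.

(c) Induction on $\xi$ gives $f(\code{\xi},[\eta].\nil)\sim\code{\xi\eta}$, and hence $I+f(\code{\xi},[\rho,\eta].\nil)\sim e(\rho,\xi\eta)$. So, up to $\sim$, row~4 takes $f(z,e(c))$ to $f(z',e(c'))$, where $z'$ is a derivative of $z$ and $c'$ is the configuration following $c$. If $M$ does not halt, then row~5 never applies to these processes. The pairs $(f(z,e(c)),z)$ with $c$ reachable, together with the identity, then form a bisimulation up to $\sim$. If $M$ halts after $h$ steps, follow a run of $z$ of length $h+1$, using row~4 for $h$ steps and then row~5. \qed
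\end{proof}

\subsection{Proving Proposition~\ref{prop:red}: the machine does not halt}

By Lemma~\ref{lem:timer}(c) and rows 1--3,
\[
x\lm y\sim f(x,\key{left}.y),\qquad
x\mid y\sim f\bigl(f(x,\key{vis}.\nil)\pa f(y,\key{vis}.\nil),\ \key{sil}.\nil\bigr).
\]
Read $\lm$ and $\mid$ as abbreviations for these terms, and add the following sound equations to $\E_0$:
\begin{itemize}
\item $f$ and $\mid$ distribute over $+$, and map $\nil$ to $\nil$, in each argument;
\item $f(\mu.y_1,\kappa.y_2)$ equals the target of the applicable rule prefixed by its label, or $\nil$ if no rule applies;
\item $\mu.x\mid\nu.y$ equals $\tau.(x\pa y)$ if $\mu$ and $\nu$ are complementary, and $\nil$ otherwise;
\item $x\pa y\approx x\lm y+y\lm x+x\mid y$.
\end{itemize}
This finite system is ground-complete by Lemma~\ref{lem:hnf}. \qed

\subsection{Proving Proposition~\ref{prop:red}: the machine halts}

Let $M$ halt after $h$ steps, and put
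\[
r_k=b^{\le h+k},\qquad P=\sum_{k=1}^N a.r_k,\qquad W=a.\nil\pa P .
\]
The processes $r_k$ and $P$ are prime. The process $W$ is quiet, its only initial action is $a$, and its derivatives are $P$ and the $a.\nil\pa r_k$, up to $\sim$. We apply Corollary~\ref{cor:method} to the sound equation
\begin{equation}\label{eq:exp}
a.\nil\pa P\approx a.P+\sum_{k=1}^N a.(a.\nil\pa r_k).
\end{equation}

A \emph{channel} is a closed context with one hole, in which the hole lies only under $+$, $\|$ and first arguments of $f$. We require that the second argument of each of those occurrences of $f$ has, as an initial action, a key from rows 2--4. Let $\rest(C)$ be the parallel composition of the other arguments of the occurrences of $\|$ above the hole. The channel is \emph{busy} if one of these arguments has initial action $a$.

Let $\mu\in\{a,d\}$. Every $\mu$-transition of a process comes from a prefix in the hole of a channel. Conversely, every $\mu$-transition of $s$ extends along a channel $C$ to one of $C[s]$. We need two further facts.
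\begin{itemize}
\item[(F1)] Suppose that $s\tr{a}s'$ with $\depth(s')>h$ is extended along a channel $C$ to $C[s]\tr{a}t$, and that $t$ is quiet. Then all intermediate targets are quiet, row~3 is not used, and $t\sim s'\pa\rest(C)$.
\item[(F2)] If $f(s_1,s_2)\tr{a}t$, where $t$ is quiet and $\depth(t)>h$, then $s_1$ has an $a$-derivative bisimilar to $t$.
\end{itemize}
For (F1), Lemma~\ref{lem:timer}(a) shows that each intermediate target can perform every sequence of actions that the previous one can. So all of them are quiet and have depth greater than $h$. Lemma~\ref{lem:timer}(c) then excludes row~3, and by Lemma~\ref{lem:timer}(a) rows 2 and~4 preserve the target up to $\sim$. For (F2), row~2 is immediate. In rows 3 and~4 we have $t=f(z,e)\sim z$ for a timer $e$, so $\depth(z)>h$, and this again excludes row~3.

Let $A(s)$ be the set of $k$ such that $s\sim r_k$ or $s$ has an $a$-derivative bisimilar to $r_k$. Since $A(r_k)=\{k\}$, a $\{k,l\}$-junction has $a$-derivatives bisimilar to both $r_k$ and $r_l$. A term is \emph{live} if, after $d.\nil$ is substituted for $w$, it has a $d$-derivative with initial action $a$. A process is \emph{anchored} if it is $C[s]$ for a busy channel $C$ and some $s\sim P$. The left-hand side of~\eqref{eq:exp} is anchored. The right-hand side is not, since it has no busy channel.

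\begin{lemma}\label{lem:busy}
Let $p\sim W$. Then $p^\pi$ is live if and only if $p=C[g]$ for a busy channel $C$ and a $\pi$-junction $g$.
\end{lemma}
\begin{proof}
Write $\hat s$ for $s^\pi[d.\nil/w]$. No rule with a label outside $\{d,\tau\}$ has a premise labelled $d$ or $\tau$. So, by induction, $s$ and $\hat s$ have the same initial actions apart from $d$ and $\tau$. Hence a position of $p$ lies in a channel, or in a busy channel, exactly when the corresponding position of $\hat p$ does.

If $g$ is a junction in a busy channel, extend the transition of its added summand $d.\nil$ to $\hat p$. The target has initial action $a$ by Lemma~\ref{lem:timer}(a).

Conversely, let $\hat p\tr{d}t$, where $t$ has initial action $a$. Since $p$ has no $d$-transition, this transition comes from the summand added to a junction $g$, and $p=C[g]$ for a channel $C$. The $a$-transition of $g$ to $r_k$, for $k\in\pi$, extends to $p$. Every such extension has a quiet target, so by (F1) the key $\key{left}$ is not available anywhere along $C$. Therefore $t$ is built from $\nil$ by parallel composition with the marked arguments of $\|$ along $C$, and by contexts $f(\cdot,e)$. Such a term has initial action $a$ only if one of those arguments does. So $C$ is busy. \qed
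\end{proof}

\emph{Condition (I).} Let $p=C[g]$, with $C$ busy and $g$ a $\{k,l\}$-junction. Up to the order of the arguments, $p=C_1[s_1\pa s_2]$ with $s_1=C_2[g]$ and $s_2\tr{a}s_2'$. By (F1), $s_1$ has $a$-derivatives bisimilar to $r_k\pa\rest(C_2)$ and $r_l\pa\rest(C_2)$. These have different depths, both greater than $h$.

Now apply (F1) to $s_1\pa s_2\tr{a}s_1\pa s_2'$. It shows that $p$ has a derivative bisimilar to $s_1\pa s_2'\pa\rest(C_1)$. This derivative has two $a$-derivatives of different depths, whereas $a.\nil\pa r_j$ has only one $a$-derivative. So it is bisimilar to $P$. As $P$ is prime and $s_1$ is not null, $s_1\sim P$. The channel $C_1[\,\cdot\pa s_2]$ is busy, so $p$ is anchored.

\emph{Condition (II).} Let $p=C[s_0]$, with $C$ busy and $s_0\sim P$, and let $\pi=\{k,l\}$. Descend from $s_0$ along the derivation of an $a$-transition to a process bisimilar to $r_k$.
\begin{itemize}
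\item At a sum, go to the summand that makes the transition.
\item At an occurrence of $f$, go to the first argument. It has such a transition by (F2).
\item At a parallel composition, use that $r_k$ is prime. Either the moving argument has such a transition, and we go to it, or the idle argument is bisimilar to $r_k$, and we go to it and stop.
\item At a prefix, go to its body and stop.
\end{itemize}
Every term visited has $k$ in its index set. The last one is bisimilar to $r_k$, and all the others lie in channels of $s_0$. By (J), one of the latter is a $\pi$-junction. It lies in a busy channel of $p$, so $p^\pi$ is live by Lemma~\ref{lem:busy}.

By Corollary~\ref{cor:method}, no finite sound system proves~\eqref{eq:exp} for all $N$. This completes the proofs of Proposition~\ref{prop:red} and Theorem~\ref{thm:undec}. \qed

\begin{remark}
One may ask only that finitely many sound equations over $\CCS_f$ prove all the sound equations of CCS, closed or open, without axiomatising $f$ itself. This is undecidable too. The halting case is covered by Proposition~\ref{prop:red}. In the other case $\lm$ and $\mid$ are definable, so we can use the finite complete axiomatisation of CCS with these two operators from~\cite{AFIL09}.
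\end{remark}

\section{The minimal extensions: the case of merge operators}\label{sec:min}

\subsection{Proving Theorem~\ref{thm:min}(1) and (3)}

Write $m$ for $m_S$. Let $\E_S$ consist of $\E_0$ and the following equations, in which $\alpha,\beta\in S$. Their soundness is checked by comparing moves.
\[
\begin{array}{ll}
x\pa y\approx m(x,y)+m(y,x)\qquad & c_\alpha(\nil)\approx\nil\\
m(\nil,y)\approx\nil & c_\alpha(x+y)\approx c_\alpha(x)+c_\alpha(y)\\
m(x+y,z)\approx m(x,z)+m(y,z) & c_\alpha(\bar\alpha.x)\approx\tau.x\\
m(\mu.x,y)\approx\mu.(x\pa y)\quad(\mu\notin S) & c_\alpha(\mu.x)\approx\nil\quad(\mu\neq\bar\alpha)\\
m(\alpha.x,y)\approx\alpha.(x\pa y)+m(c_\alpha(y),x)\qquad & c_\alpha(m(x,y))\approx m(c_\alpha(x),y)\\
m(m(x,y),z)\approx m(x,y\pa z) & c_\alpha(c_\beta(x))\approx\nil\\
m(x,\nil)\approx x
\end{array}
\]
If $\alpha$ and $\bar\alpha$ are both in $S$, we also include
\begin{equation}\label{eq:abs}
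m(x,\alpha.y+z)\approx m(x,\alpha.y+z)+m(c_\alpha(x),y).
\end{equation}

A \emph{block} is a term $\mu.s$, $m(x,s)$ or $m(c_\alpha(x),s)$, where $x$ is a variable and $s$ is any term. The block $\mu.s$ has the single move $(\mu,\emptyset,s)$. The block $m(c_\alpha(x),s)$ has the single move $(\tau,\{x{:}\bar\alpha\},s)$. The block $m(x,s)$ has the moves $(\mu,\{x{:}\mu\},s)$ for all $\mu$. It also has the move $(\tau,\{x{:}\beta\}+V,s')$ whenever $\beta\in S$ and $s$ has the move $(\bar\beta,V,s')$.

\begin{lemma}\label{lem:blocks}
The system $\E_S$ proves every term equal to a sum of blocks.
\end{lemma}
\begin{proof}
We use structural induction, starting from $x\approx m(x,\nil)$. The equations for $c_\alpha$ turn $c_\alpha$ of a sum of blocks into a sum of blocks of the forms $\tau.s$ and $m(c_\alpha(x),s)$. Next, let $t$ be a sum of blocks and consider $m(u,t)$ for a block $u$. The equations for $m$ turn it into a block, except when $u=\alpha.s$ with $\alpha\in S$. In that case there is a further summand $m(c_\alpha(t),s)$. The blocks of $c_\alpha(t)$ are of the two forms just listed, so this summand becomes a sum of blocks too. The first equation reduces $\|$ to $m$. \qed
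\end{proof}

For part (1), let $t\sim u$. We prove $t\approx u$ by induction on their common height, and may assume that both terms are sums of blocks. By symmetry, it suffices to prove $u\approx u+v$ for each block $v$ of $t$. We use Lemma~\ref{lem:moves} throughout.
\begin{itemize}
\item If $v=\mu.s$, its move is a move of a block $\mu.s'$ of $u$, with $s'\sim s$. By induction, $s\approx s'$ is provable.
\item If $v=m(x,s)$, its move $(\tau,\{x{:}\tau\},s)$ is a move of a block $m(x,s')$ of $u$, with $s'\sim s$. Again $s\approx s'$ is provable.
\item If $v=m(c_\alpha(x),s)$, there are two possibilities. Its move may be that of a block $m(c_\alpha(x),s')$ with $s'\sim s$, and we conclude as before. Otherwise it is a move of a block $m(x,s')$, where $\bar\alpha\in S$ and $s'$ has the move $(\alpha,\emptyset,s)$. Then $s'\sim\alpha.s+s'$. This equation is provable by induction, because $s'$ has smaller height than $u$. Now apply~\eqref{eq:abs}.
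\end{itemize}

For part (3), suppose that a sum of blocks is bisimilar to $m_{S'}(x,y)$. The move $(\tau,\{x{:}\tau\},y)$ requires a block $m(x,s)$ with $s\sim y$, whence $S\subseteq S'$. There is no block $m(y,s)$, as it would have a move with hypothesis $y{:}\tau$. So every move with hypotheses $\{x{:}\alpha,y{:}\bar\alpha\}$ comes from a block $m(x,s)$, whence $S'\subseteq S$. Finally, every block that has a move with two hypotheses also has a move with only one. So no sum of blocks is bisimilar to $x\mid y$. \qed

\subsection{Proving Theorem~\ref{thm:min}(2)}

Fix a merge language with a finite complete axiomatisation. We shall read off the required definitions from terms occurring in the proofs of three families of equations.

Call a term in the variables $x,y$ \emph{one-sided} if each of its moves has the form $(\mu,\{x{:}\mu\},y)$ or $(\tau,\{x{:}\alpha,y{:}\bar\alpha\},\nil)$. There are finitely many one-sided terms up to $\sim$. Let $m(x,y)$ be a sum of representatives of all of them. Let $S$ be the set of $\alpha$ for which $m(x,y)$ has the move $(\tau,\{x{:}\alpha,y{:}\bar\alpha\},\nil)$. We prove three claims in turn:
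\begin{enumerate}
\item[(a)] For every $\mu$, some one-sided term has the move $(\mu,\{x{:}\mu\},y)$. Hence $m$ defines $m_S$.
\item[(b)] If $\bar\alpha\notin S$, then $\alpha\in S$. Hence $S$ is covering.
\item[(c)] If $\alpha\in S$, then $c_\alpha$ is definable.
\end{enumerate}
The proofs of (b) and (c) use (a). Put $Q=\sum_{\lambda\in\Act}\lambda.\nil$, and choose the following data for the three claims.
\[
\begin{array}{c|l|l|c|l}
&T(x)&B(x)&\ \nu\ &\theta\\\hline
\text{(a)}&x\pa Q&\sum_{\lambda\in\Act}\lambda.x&\mu&(\mu,\{w{:}\mu\},Q)\\
\text{(b)}&x\pa y&m(y,x)&\alpha&(\tau,\{w{:}\alpha,y{:}\bar\alpha\},\nil)\\
\text{(c)}&m(\alpha.\nil,x)&\alpha.x&\bar\alpha&(\tau,\{w{:}\bar\alpha\},\nil)
\end{array}
\]
Let $X=x_1+\cdots+x_N$ and $W=B(X)+\sum_{k=1}^N T(x_k)$. In each case every move of $T(X)$ is a move of $W$, so the equation
\begin{equation}\label{eq:open}
T(X)+W\approx W
\end{equation}
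is sound. Every residual of $W$ is bisimilar to $\nil$, $Q$, $y$, $X$ or some $x_k$. In particular, it has height at most $1$.

Let $A(s)$ be the set of $k$ such that $s$ has the move $(\nu,\{x_k{:}\nu\},\nil)$. Such a move is derived by solo rules only. So it is derived along a route that passes $\nu$, has null siblings and ends in $x_k$. Call a term \emph{anchored} if an occurrence in it of some term bisimilar to $X$ drives $\theta$.

\begin{lemma}\label{lem:extract}
For some $N\ge2$ there is a term $p\sim W$ that is not anchored, but in which an occurrence of a junction drives $\theta$.
\end{lemma}
\begin{proof}
Call a term \emph{live} if it has a move that becomes $\theta$ when $\nil$ is substituted for $w$ in its residual. This property is invariant under $\sim$ by Lemma~\ref{lem:moves}. By (D), $p^\pi$ is live exactly when an occurrence of a $\pi$-junction in $p$ drives $\theta$.

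Condition (II) holds. Indeed, let an occurrence of $s_0\sim X$ drive $\theta$, and let $\pi=\{k,l\}$. By (J), the route from $s_0$ to $x_k$ described above meets a $\pi$-junction. That junction drives $\theta$ too, since the route passes $\nu$ and has null siblings.

The left-hand side of~\eqref{eq:open} is anchored. This is because $T(w)$ has the move $\theta$, so some occurrence of $X$ in $T(X)$ drives $\theta$.

The right-hand side is not anchored. An occurrence that drives $\theta$ must lie under a merge operator, and so within $B(X)$ or within some $T(x_k)$. The term $T(x_k)$ has no subterm bisimilar to $X$, since $N\ge2$. If such a subterm of $B(X)$ drove $\theta$, then $B(X)$ would have the move obtained from $\theta$ by replacing $w$ with $x_1$. It has no such move; in case (b) this is because $\bar\alpha\notin S$.

Since~\eqref{eq:open} is provable for every $N$, Corollary~\ref{cor:method} shows that (I) fails for large $N$. \qed
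\end{proof}

Take $p$ from Lemma~\ref{lem:extract}, with a $\{k,l\}$-junction $g$ driving $\theta$. Extend the route to $g$ by the route from $g$ to $x_k$, so that $p=C[x_k]$. The siblings inside $g$ are null. The other siblings are determined by the derivation of $\theta$.
\begin{itemize}
\item In case (a), only solo rules are used, so $\rest(C)\sim Q$. As $Q$ has height $1$, exactly one sibling $s$ is not null, and $s\sim Q$.
\item In case (b), a handshake is used. Its other party is a sibling $s$ with the move $(\bar\alpha,\{y{:}\bar\alpha\},\nil)$. All other siblings are null, since the residual of $\theta$ is.
\item In case (c), either a handshake or a hiding rule is used. With a handshake, the other party is a sibling $s$ with the move $(\alpha,\emptyset,\nil)$, and all other siblings are null. With a hiding rule, all siblings are null.
\end{itemize}

The last possibility is settled at once. Every move of $C^0[x_k]$ is then a move of $p$, and so of $W$, with a hypothesis on $x_k$. The only such move of $W$ is $(\tau,\{x_k{:}\bar\alpha\},\nil)$, and $C^0[x_k]$ has it. Hence $C^0[x]\sim c_\alpha(x)$.

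In all the remaining cases there is exactly one non-null sibling $s$, and
\[
p=C_1[F(\dots,s_1,\dots,s,\dots)],\qquad s_1=C_2[x_k],
\]
where $g$ is a subterm of $s_1$. (The argument $s$ may also precede $s_1$.) Between $g$ and $s_1$ the derivation of $\theta$ uses only solo rules, with null siblings. So $k,l\in A(s_1)$, and the occurrence of $s_1$ drives $\theta$. Define
\[
D(x,z)=C_1^0[F(\nil,\dots,\nil,\,C_2^0[x],\,\nil,\dots,\nil,\,z,\,\nil,\dots,\nil)],
\]
with $z$ in the position of $s$. Every move of $D$ has a hypothesis on $x$, on $z$, or on both.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item A move of $D$ with two hypotheses has the form $(\tau,\{x{:}\beta,z{:}\bar\beta\},\nil)$.
\item If $D$ has a move whose only hypothesis is $z{:}\lambda$, then $s$ has no move with label $\lambda$.
\item If $D$ has a move $(\lambda',\{x{:}\lambda\},Z)$, then $Z\sim z$ and $W$ has the move $(\lambda',\{x_k{:}\lambda\},s)$.
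\end{enumerate}
\end{lemma}
\begin{proof}
Claim 1 holds because such a move uses a handshake of $F$, and solo rules everywhere else. For Claim~3, apply the same rules in $p$.

For Claim~2, suppose that $s$ has a move with label $\lambda$ and residual $s'$. Applying the same rules in $p$ gives a move of $W$ with residual $s_1\pa s'$. This residual has height at most $1$ and $s_1$ is not null, so $s'$ is null. Thus $s_1$ is bisimilar to a residual of $W$. The only residual whose index set contains both $k$ and $l$ is $X$. So $s_1\sim X$, and $p$ is anchored, a contradiction. \qed
\end{proof}

\emph{Proof of (a).} The term $D$ has the move $(\mu,\{x{:}\mu\},z)$. Since $s\sim Q$ has moves with every label, $D$ has no move whose only hypothesis is on $z$. The moves of $W$ with residual $Q$ have the form $(\lambda,\{x_j{:}\lambda\},Q)$. So $D(x,y)$ is one-sided by Lemma~\ref{lem:D}.

\emph{Proof of (b).} The term $D$ has the move $(\tau,\{x{:}\alpha,z{:}\bar\alpha\},\nil)$. The moves of $W$ whose only hypothesis is on $x_k$ have the form $(\lambda,\{x_k{:}\lambda\},y)$.

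Suppose first that $D$ has a move whose only hypothesis is on $x$. Then $s\sim y$ by Lemma~\ref{lem:D}(3). So $s$ has moves with every label, and $D(x,y)$ is one-sided as in (a).

Suppose now that $D$ has no such move. Write $s=C_3[y]$, where $C_3$ passes $\bar\alpha$ and has null siblings. Every label of a move of $C_3^0[y]$ is the label of a move of $s$. By Lemma~\ref{lem:D}(2), all moves of $D(x,C_3^0[y])$ use a handshake of $F$. So this term is one-sided.

Either way, a one-sided term has the move $(\tau,\{x{:}\alpha,y{:}\bar\alpha\},\nil)$. Hence $\alpha\in S$.

\emph{Proof of (c).} The term $D$ has the move $(\tau,\{x{:}\bar\alpha,z{:}\alpha\},\nil)$. The moves of $W$ with a hypothesis have null residuals, and $s$ is not null. So $D$ has no move whose only hypothesis is on $x$. It has none whose only hypothesis is $z{:}\alpha$, because $s$ has a move with label $\alpha$. Therefore the only move of $D(x,\alpha.\nil)$ is $(\tau,\{x{:}\bar\alpha\},\nil)$, and this term defines $c_\alpha$.

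This completes the proof of Theorem~\ref{thm:min}. \qed

\section{The classification: the case of the operators $f_{L,R,S}$}\label{sec:class}

Let $f=f_{L,R,S}$ with $\tau\in L$. We prove Theorem~\ref{thm:class} by considering three cases, which together are exhaustive.

\subsection{Positive result: $L\cap R=\emptyset$ and $S\cap R$ is covering}

The term $f(x,\nil)$ keeps the initial transitions of $x$ with a label in $L$, and $f(\nil,x)$ keeps those with a label in $R$. Put
\[
f_L(x,y)=f(f(x,y),\nil),\qquad f_R(x,y)=f(\nil,f(y,x)).
\]
The moves of $f_R(x,y)$ are $(\mu,\{x{:}\mu\},y)$ for $\mu\in R$. Those of $f_L(x,y)$ are $(\mu,\{x{:}\mu\},y)$ for $\mu\in L$, and $(\tau,\{x{:}\alpha,y{:}\bar\alpha\},\nil)$ for $\alpha\in S$. For $\alpha\in S$, define
\[
t_\alpha(x,y)=\begin{cases}f_L(\alpha.x,y)&\text{if }\alpha\in R,\\ f_L(f(\nil,y),\alpha.x)&\text{otherwise.}\end{cases}
\]
In the second case $\bar\alpha\in S\cap R$. So in both cases the only move of $t_\alpha(x,y)$ is $(\tau,\{y{:}\bar\alpha\},x)$.

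Write $[\varphi]\,t$ for $t$ if the condition $\varphi$ holds, and for $\nil$ otherwise. The following equations are sound:
\begin{align*}
x\pa y&\approx f(x,y)+f(y,x), & f_R(\mu.x,y)&\approx[\mu\in R]\,\mu.(x\pa y),\\
f(x,y)&\approx f_L(x,y)+f_R(y,x), & t_\alpha(x,\mu.y)&\approx[\mu=\bar\alpha]\,\tau.(x\pa y),\\
f_L(\mu.x,y)&\approx[\mu\in L]\,\mu.(x\pa y)+[\mu\in S]\,t_\mu(x,y).
\end{align*}
So are the equations stating that $f_L$ and $f_R$ preserve $+$ and $\nil$ in their first argument, and that $t_\alpha$ does so in its second. Together with $\E_0$, these finitely many equations are ground-complete by Lemma~\ref{lem:hnf}. \qed

\begin{remark}\label{rem:error}
The simplest example has $L=\{\tau\}$ and $R=S=\Lambda$. It meets all three assumptions of~\cite{ACFIL}, and falls under Section~11 of that paper. For operators that do not distribute over $+$, the proofs in~\cite{ACFIL} assume that no term in an equational proof applies $f$ to a null argument. That restriction cannot be made. In the example, the sound equation $x\approx f(x,\nil)+f(\nil,x)$ splits the witness process of that section into two summands, neither of which is bisimilar to it.
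\end{remark}

\subsection{Negative result: some $\mu$ lies in $L\cap R$}

Here every route passes $\mu$. Put $r_k=\mu^{\le k+1}$, $P=\sum_{k=1}^N\mu.r_k$ and $W=\mu.\nil\pa P$. The process $W$ performs only the action $\mu$. Its derivatives are $P$ and the $\mu.\nil\pa r_k$, up to $\sim$, and they have depth at least $3$. We apply Corollary~\ref{cor:method} to
\[
W\approx\mu.P+\sum_{k=1}^N\mu.(\mu.\nil\pa r_k).
\]
Let $A(s)$ be the set of $k$ such that $s$, or a derivative of $s$ under any label, is bisimilar to $r_k$. Note that $A(r_k)=\{k\}$.

Call a process \emph{good} if it is bisimilar to $\mu.\nil\pa Z'$, where $Z'$ is null or has a transition to a null process with a visible label other than $\mu$. In the latter case $Z'$ is prime. A term is \emph{live} if it has a move $(\mu,\{w{:}\mu\},Z)$ with $Z[\nil/w]$ good. By (D), $p^\pi$ is live exactly when $p=C[g]$ for a $\pi$-junction $g$ and a route $C$ with $\rest(C)$ good. A process is \emph{anchored} if it is $C[s]$ for a route $C$ with $\rest(C)\sim\mu.\nil$ and some $s\sim P$. Only the left-hand side of the equation is anchored.

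\emph{Condition (I).} Let $p=C[g]\sim W$, with $\rest(C)\sim\mu.\nil\pa Z'$ good. By unique decomposition, some sibling $s_2$ is bisimilar to $\mu.\nil\pa s_2'$ for some $s_2'$. Up to the order of the arguments, $p=C_1[F(s_1,s_2)]$, where $F$ is $f$ or $\|$ and $s_1$ contains $g$. Put $Z_1=s_2'\pa\rest(C_1)$. Then $p$ has a derivative bisimilar to $s_1\pa Z_1$.

By cancellation, $Z_1$ is a factor of $Z'$, so it is null or bisimilar to $Z'$. A non-null $Z'$ can perform an action other than $\mu$, and a derivative of $W$ cannot. Hence $Z_1$ is null, $s_2\sim\mu.\nil$, and $s_1$ is bisimilar to a derivative of $W$.

If $s_1\sim\mu.\nil\pa r_j$, then $s_1$ has a $\mu$-derivative bisimilar to $\mu.\nil$. So $p$ has a derivative bisimilar to $\mu.\nil\pa\mu.\nil$, whose depth is only $2$. This is impossible. Hence $s_1\sim P$, and $p$ is anchored.

\emph{Condition (II).} Let $p=C[s_0]$ with $s_0\sim P$ and $\rest(C)\sim\mu.\nil$, and let $\pi=\{k,l\}$. Descend from $s_0$ along the derivation of a transition to a process bisimilar to $r_k$. At a sum, go to the summand that makes the transition. At a prefix, go to its body and stop. At an occurrence of $f$ or $\|$, the target is a parallel composition of two processes. Since $r_k$ is prime, one of them is bisimilar to $r_k$ and the other is null. Go to the argument that contributes $r_k$, and stop if that argument is idle.

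By (J), some term visited before the last one is a $\pi$-junction. The siblings of the route from $s_0$ to it are null, except possibly the other party of one handshake. A handshake occurs only if $\mu=\tau$, and its other party has a visible transition to a null process. So the whole route from the root of $p$ to the junction has a good $\rest$, and $p^\pi$ is live. \qed

\subsection{Negative result: $L\cap R=\emptyset$ and $S\cap R$ is not covering}

Choose $\alpha\in S$ such that neither $\alpha$ nor $\bar\alpha$ lies in $S\cap R$. Then $\alpha\in L$. Put $r_k=\tau^{\le k}$, $P=\sum_{k=1}^N\bar\alpha.r_k$ and $W=f(f(\alpha.\nil,P),\nil)$. We apply Corollary~\ref{cor:method} to the sound equation
\[
W\approx\alpha.P+\sum_{k=1}^N\tau.r_k .
\]
Let $A(s)$ be the set of $k$ such that $s$, or an $\bar\alpha$-derivative of $s$, is bisimilar to $r_k$. Since $A(r_k)=\{k\}$, every junction has an $\bar\alpha$-transition. A term is \emph{live} if it has a move of the form $(\tau,\{w{:}\bar\alpha\},Z)$. A process is \emph{anchored} if an occurrence in it of some $s\sim P$ drives a move of that form. Only the left-hand side of the equation is anchored.

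\emph{Condition (I).} Let a junction $g$ in $p\sim W$ drive such a move. The language has no hiding rules, so a handshake is used. It takes place at an occurrence $F$ of $f$ or $\|$, with arguments $s_1$ and $s_2$ in some order. Here $s_1=C_2[g]$ for a route $C_2$ that passes $\bar\alpha$, so $s_1$ has an $\bar\alpha$-transition, and $s_2$ has an $\alpha$-transition. The route $C_1$ from the root of $p$ to $F$ passes $\tau$. As $\tau\notin R$, it never enters a second argument of $f$. So it passes every action in $L$.

Suppose that $F$ is $f$ and $s_1$ is its first argument. Then $\bar\alpha\in S$, so $\bar\alpha\in L$, and $p$ has an $\bar\alpha$-transition. But $W$ has none. Hence $F$ is $\|$, or $s_2$ is the first argument of $f$. In both cases the $\alpha$-transition of $s_2$ extends to $p$. Its target has $s_1$ as a factor and is bisimilar to $P$. As $P$ is prime and $s_1$ is not null, $s_1\sim P$. So $p$ is anchored.

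\emph{Condition (II).} Starting from the anchoring occurrence, descend along an $\bar\alpha$-transition to $r_k$ as in the previous subsection. By (J) we meet a $\{k,l\}$-junction. The route to it passes $\bar\alpha$, so the junction also drives a move of the required form.

This completes the proof of Theorem~\ref{thm:class}. \qed

\section{Conclusions}\label{sec:concl}

No algorithm can recognise the auxiliary operators that give CCS a finite ground-complete axiomatisation, even among the binary de Simone operators. For merge operators, what a finite complete axiomatisation requires is known exactly: a one-sided merge $m_S$ with $S$ covering, and the unary operators $c_\alpha$ for $\alpha\in S$. The left merge and the communication merge are one way of defining these operators.

Several questions remain. Theorem~\ref{thm:undec} uses a large set of actions, and we do not know whether $\{a,\bar a,\tau\}$ would do. Nor does it settle whether the existence of a finite \emph{complete} axiomatisation of $\CCS_f$ itself is decidable. Theorem~\ref{thm:min} finds the minimal languages, but does not say which of the languages above them have a finite complete axiomatisation. Likewise, the positive half of Theorem~\ref{thm:class} concerns ground-completeness only.

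Finally, the proof of Lemma~\ref{lem:mark} uses only that $\sim$ is a congruence closed under substitution. The lemma therefore holds for any signature with a choice operator and for any behavioural congruence. It may help with the problem, studied in~\cite{AFIM10} and raised again in~\cite{ACFIL}, of carrying negative results over to other calculi and to weak or quantitative semantics.

\end{document}
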